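\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{stmaryrd}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\fr}{\mathsf{e}}
\newcommand{\Ot}{\mathcal{O}^{\mathrm{t}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
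\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[A category of coisotropic A-branes]{A category of coisotropic A-branes\\ and its reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We construct a dg category of coisotropic A-branes on a stably polarized symplectic manifold $X$, to all orders in the inverse of the level. Morphism complexes and their compositions are defined for arbitrary pairs of branes, by means of generating functions with complex auxiliary variables. The endomorphisms of a brane form a deformation quantization of its transversely holomorphic functions. On a clean intersection, the morphism complex is locally a transverse Dolbeault complex.\par
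	On a Hamiltonian $G$-manifold, we prove under a regularity assumption that these morphism spaces commute with the brane reduction of Leung-Xie-Yau: $\Hom_{X \sslash G}(\cB_\red, \cB'_\red) \cong \Hom_X(\cB^0, \cB')^G$, where $\cB^0$ is the restriction of $\cB$ to the zero set of its moment map.
\end{abstract}

\maketitle

\section{Introduction}
In 2001, Kapustin-Orlov \cite{KO} observed that Lagrangian submanifolds do not supply enough A-branes for the Homological Mirror Symmetry Conjecture \cite{Kon}, and proposed to enlarge the Fukaya category. Recall that a (rank-$1$) \emph{coisotropic A-brane} on $(X, \omega)$ is a triple $\cB = (C, E, \nabla)$ of a coisotropic submanifold and a Hermitian line bundle with unitary connection, such that $\Omega := \sqrt{-1}(F^\nabla + \omega|_C)$ descends to a holomorphic symplectic form on each local leaf space $Y$ of $C$. We write $\cO_C$ for the sheaf of functions on $C$ which are locally holomorphic functions on $Y$.\par
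Kapustin-Orlov asked how morphisms between two such branes should be defined. Physics predicts the answer in special cases \cite{GaW, GW, KL}: endomorphisms should deform $H^*(C, \cO_C)$, and morphisms from a Lagrangian brane to a space-filling one should be a geometric quantization. Definitions have been given on tori \cite{AZ, Qin}, for toric Poisson varieties \cite{BG}, and for semi-flat SYZ fibrations and cluster varieties \cite{CLLSY, SY}. Leung-Yau-Ye \cite{LYY} recently classified deformation quantizations of $\cO_C$, under an admissibility condition, as a perturbative model for endomorphisms. They note that a general construction of the category is still lacking. For the same reason, when Leung-Xie-Yau \cite{LXY} introduced the \emph{brane reduction} $\cB \mapsto \cB_\red$, they could only state informally that morphism spaces should commute with it.\par
In this paper we construct the category, to all orders in perturbation theory, and prove a reduction theorem for it. We work under the following assumption.

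\begin{assumption}
	\label{ass}
	$(X, \omega)$ is equipped with a presentation as the reduction of a coisotropic submanifold in a twisted cotangent bundle (Definition \ref{def:presentation}). A-branes have rank $1$ and closed support.
\end{assumption}

A presentation exists whenever $X$ is \emph{stably polarized}, i.e. $TX \oplus \CC^l$ has a Lagrangian subbundle for some $l$. This covers cotangent bundles, linear symplectic tori, quiver varieties, and a neighbourhood of any Lagrangian submanifold.\par
For every \emph{level} $k \geq 1$, $(C, E^k)$ is an A-brane on $(X, k\omega)$. We put $\hbar = 1/k$ and treat all levels together. For normed spaces $H_k$, let $\{H_k\}^{\mathrm{t}}$ be the space of sequences $u_k \in H_k$ of polynomial growth, modulo those which are $O(k^{-\infty})$. Our scalars are $\cR := \{\CC\}^{\mathrm{t}}$, which contains $\CC((\hbar))$ by Borel summation. The same construction with locally uniform bounds gives a sheaf $\Ot_C \supset \cO_C[[\hbar]]$.\par
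The starting point is that every coisotropic A-brane in a cotangent bundle has, locally, a real generating function $\varphi(x, \theta, z)$ with real auxiliary variables $\theta$ and \emph{complex} auxiliary variables $z$. The morphism complex of two such functions is de Rham in the real variables, Dolbeault in the complex ones, and weighted by $e^{k(\varphi' - \varphi)}$. Composition is integration over the middle variables. A \emph{quantization} of a brane is a gluing of its local generating functions. It plays the role that a grading and a spin structure play for a Lagrangian.

\begin{theorem}[$=$ Theorem \ref{thm:category}]
	\label{thm:A}
	Quantized A-branes form a sheaf $\mathscr{A}_X$ of dg categories on $X$.
	\begin{enumerate}
		\item Near each point, every A-brane has a quantization, unique up to isomorphism and shift.
		\item For every pair, $\sHom(\cB, \cB')$ is a complex of sheaves of $\cR$-modules supported on $C \cap C'$.
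		\item The cohomology of $\sHom(\cB, \cB)$ lies in degree $0$ and is a deformation quantization of $\Ot_C$.
		\item A global quantization exists if $H^1(C, \ZZ) = H^2(C, \cO_C) = 0$ and $H^3(C, \ZZ)$ has no $2$-torsion.
	\end{enumerate}
\end{theorem}

We write $\Hom_X(\cB, \cB')$ for the hypercohomology of $\sHom(\cB, \cB')$. The two branes may have any dimensions, they may intersect in any way, and they need not admit polarizations.

\subsection{Brane quantization as $\Hom_X(\cB, \cB')$}
\quad\par
For a clean intersection $S$, Leung-Xie-Yau \cite[Section 5]{LXY} suggested that the morphism space is the cohomology of $E^* \otimes E'$ with respect to an \emph{adapted} transverse holomorphic structure on $S$, up to a correction by $\operatorname{Spin}^{\operatorname{c}}$-structures. This extends the proposal of Gukov-Witten \cite{GW}. We derive it from the general definition.

\begin{theorem}[$=$ Theorem \ref{thm:clean}]
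	\label{thm:B}
	If $S = C \cap C'$ is a clean intersection, then locally and up to shift $\sHom(\cB, \cB')$ is the transverse Dolbeault complex of $(E^* \otimes E')^k$ for an adapted structure on $S$. For branes given by generating families in general position, this holds globally after twisting by a fixed line bundle $\kappa$. If moreover $S$ is compact and connected and $E^* \otimes E'$ has non-degenerate curvature, then up to shift
	\begin{equation*}
		\Hom_X(\cB, \cB') \cong \{ H_{\overline{\partial}}^{0, *}(S, (E^* \otimes E')^k \otimes \kappa) \}^{\mathrm{t}}.
	\end{equation*}
\end{theorem}

\subsection{Quantization commutes with reduction}
\quad\par
Let a compact connected Lie group $G$ act on $X$ with moment map $\mu$. A $G$-invariant A-brane has a complex moment map $\nu: C \to \fg^* \otimes \CC$, and $\cB_\red$ is supported on $\nu^{-1}(0)/G$ \cite{LXY}. We treat the two extreme cases: \emph{basic} branes, for which $\nu \equiv 0$, and \emph{regular} ones, for which $0$ is a regular value of $\nu$ (see Definition \ref{def:regular} for the conditions on their quantizations). Let $\cB^0$ be the restriction of $\cB$ to $\nu^{-1}(0)$.

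\begin{theorem}[$=$ Theorem \ref{thm:reduction}]
	\label{thm:C}
	Let $\cB, \cB'$ be equivariantly quantized, with $\cB'$ regular and $\cB$ basic or regular. Then their brane reductions inherit quantizations, and
	\begin{equation*}
		\Hom_{X \sslash G}(\cB_\red, \cB'_\red) \cong \Hom_X(\cB^0, \cB')^G.
	\end{equation*}
	If $\cB$ is basic, the right hand side is $\Hom_X(\cB, \cB')^G$.
\end{theorem}

The intersection need not be compact or clean, and no positivity is assumed. The basic case is the formula proposed in \cite{LXY}. For two regular branes that formula is false, and $\cB^0$ supplies the missing BRST correction.\par
The theory has one main limitation. It is perturbative, so it does not see instanton corrections, which are exponentially small in $k$. We do not construct the category at a fixed finite level.\par
Several ideas come from earlier work. For Lagrangians, our complexes are Witten complexes \cite{Wit} of H\"ormander's generating functions \cite{Hor}, and local categories of this kind were developed by Tamarkin \cite{Tam} and Tsygan \cite{Tsy}. Presentations are the embedding trick of Shende \cite{She} and Nadler-Shende \cite{NS}. K\"ahler potentials appear as generating functions in \cite{Don}, and holomorphic polarizations are used to compute morphisms in \cite{BG, GaW}. Lemma \ref{lem:exchange} is a smooth, chain-level relative of the invariance of holomorphic functions under complex canonical transformations, due to Sj\"ostrand \cite{Sjo} and Kashiwara-Schapira \cite[Chapter XI]{KS}. The symbol calculus which we recover in Subsection \ref{sub:symbols} is that of \cite{Kas, PS}.\par
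Our paper is organized as follows. Section \ref{sec:phases} contains the local analysis. In Section \ref{sec:families} we define generating families and their morphisms, and in Section \ref{sec:clean} we compute these on clean intersections. Section \ref{sec:category} proves Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:reduction} proves Theorem \ref{thm:C}. In Section \ref{sec:cotangent} we return to the branes of \cite{LXY} on a cotangent bundle.

\section{Phases and their complexes}
\label{sec:phases}
The goal of this section is to attach a complex of sheaves to a real function of real and complex variables, and to prove three invariance properties of it.

\subsection{The complex of a phase}
\quad\par
A \emph{transverse holomorphic structure} on a manifold $W$ is an involutive subbundle $\cE \subset TW \otimes \CC$ with $\cE + \overline{\cE} = TW \otimes \CC$. By the complex Frobenius theorem, $\cE = \ker dz$ in suitable local coordinates $(\theta, z) \in \RR^r \times \CC^m$. We call $\theta$ the \emph{real variables} and $z$ the \emph{complex variables}, and write $d^mz = dz^1 \wedge \cdots \wedge dz^m$.

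\begin{definition}
	A \emph{phase} is a manifold $W$ with a transverse holomorphic structure $\cE$ and a Hermitian line bundle $L$ with a flat $\cE$-connection $D$. The metric need not be preserved by $D$.
\end{definition}

Choose a local $D$-flat frame $\fr$ and write $|\fr| = e^\psi$. We usually denote the phase by $\psi$. The ideal $J$ of smooth functions generated by the derivatives $\psi_\theta$ is independent of the choices. Its zero set $\Sigma$ is the \emph{critical set}, and may be arbitrarily singular. The formula
\begin{equation}
	\label{eq:connection}
	\nabla \fr = (\psi_\theta \cdot d\theta - \zeta \cdot dz) \fr, \qquad \zeta := -2\psi_z,
\end{equation}
defines a local unitary connection. We call a unitary connection $\nabla$ \emph{compatible} if $\gamma := D - \nabla|_\cE$ has coefficients in $J$. The connection \eqref{eq:connection} is compatible. Since $\cE + \overline{\cE} = TW \otimes \CC$, any two compatible connections differ by a $1$-form with coefficients in $J$. Note that $\re \gamma(\partial_\theta) = -\psi_\theta$.

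\begin{definition}
	Let $J' \subset J$ be an ideal and $\nabla$ be compatible. Denote by $\cS^\ell(J', \nabla)$ the space of sequences $(u_k)$ of smooth sections of $\bigwedge \cE^* \otimes L^k$ over an open set such that
	\begin{equation}
		\label{eq:estimates}
		g_1 \cdots g_b \nabla_{v_1} \cdots \nabla_{v_a} u_k = O(k^{\ell + (a - b)/2})
	\end{equation}
	uniformly on compact sets, for all $a, b \geq 0$, all vector fields $v_i$ and all $g_i \in J'$. A sequence is \emph{negligible} if it lies in $\cS^\ell$ for all $\ell$. Let $\cK(\psi; J', \nabla)$ be the sheaf associated with $\bigcup_\ell \cS^\ell(J', \nabla)$ modulo negligible sequences, and put $\cK(\psi) := \cK(\psi; J, \nabla)$.
\end{definition}

A covariant derivative raises $\ell$ by $\tfrac{1}{2}$, and an element of $J'$ lowers it by $\tfrac{1}{2}$. Hence $\cK(\psi)$ does not depend on $\nabla$, and the $\cE$-exterior derivative $d = d^\nabla + k\gamma \wedge$ defined by $D$ acts on these sheaves. Thus $\cK(\psi)$ is a bounded complex of fine sheaves of $\cR$-modules, supported on $\Sigma$. It can be twisted by any transversely holomorphic line bundle independent of $k$. A series whose terms have orders $\ell \to -\infty$ can be summed modulo negligible sequences by Borel's lemma, with cutoffs depending only on $k$.

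\begin{lemma}
	\label{lem:decay}
	The inclusion $\cK(\psi) \subset \cK(\psi; J', \nabla)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
	Write $\cS^\ell = \cS^\ell(J', \nabla)$. Fix a metric on $\cE$ and put $\rho = (1 + k|\gamma|^2)^{1/2}$. We have $\partial^\alpha \rho^j = O(k^{|\alpha|/2} \rho^j)$, and every element of $J$ is locally $O(|\gamma|)$. Therefore $\cS^\ell(J, \nabla) = \bigcap_j \rho^{-j} \cS^\ell$. The operator $h = k^{1/2} \rho^{-2} (\gamma \wedge)^*$ maps $\rho^{-j}\cS^\ell$ to $\rho^{-j-1}\cS^\ell$, and
	\begin{equation*}
		k^{-1/2}(dh + hd) = 1 - R, \qquad R = \rho^{-2} - k^{-1/2}(d^\nabla h + h d^\nabla).
	\end{equation*}
	The operator $R$ also gains a factor $\rho^{-1}$. By induction on $j$, $1 - R$ is injective on the stalks of the quotient complex $\cK(\psi; J', \nabla)/\cK(\psi)$. It is surjective because a preimage of $u$ is $\sum_j (1 - \chi(\rho/\lambda_j)) R^j u$, where $\chi$ is a cutoff equal to $1$ near $0$ and $\lambda_j \to \infty$ fast enough. A complex with a null-homotopic automorphism is acyclic.
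\end{proof}

\subsection{Eliminating real variables}
\quad\par
Let $y$ be a group of real variables in which $\psi$ has a non-degenerate critical point, with critical value $\psi_0$ depending on the other variables. A \emph{positive cycle} is a smooth family $\Gamma$ of small oriented discs in the $y$-space, centred at the critical points and tangent there to maximal positive definite subspaces of the Hessian. The Morse lemma with parameters, applied first along $\Gamma$ and then transversally, gives coordinates in which
\begin{equation}
	\label{eq:morse}
	\psi = \psi_0 + |y^+|^2 - |y^-|^2, \qquad \Gamma = \{ y^- = 0 \}.
\end{equation}
For $y \in \RR^d$, let $\tau(y) = (2k/\pi)^{d/2} e^{-2k|y|^2} dy^1 \wedge \cdots \wedge dy^d$.

\begin{lemma}
	\label{lem:morse}
	\quad
	\begin{enumerate}
		\item In a $D$-flat frame, integration over $\Gamma$ is a quasi-isomorphism $\cK(\psi) \to \cK(\psi_0)[-\dim \Gamma]$, with inverse $u \mapsto \tau(y^+) \wedge u$.
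		\item If $\psi$ does not depend on a real variable $t$, then restriction to $\{t = \mathrm{const}\}$ is a quasi-isomorphism on stalks, with inverse the pullback.
	\end{enumerate}
\end{lemma}
\begin{proof}
	For (1), it suffices to treat one variable, with $\psi = \psi_0 \pm y^2$. Use the frame $e^{\mp y^2} \fr$ and the variable $s = \sqrt{k} y$. After a cutoff in $y$, which is a negligible change, \eqref{eq:estimates} says that $u$ is a Schwartz function of $s$ with values in the class $\cS^\ell$ of $\psi_0$. The $y$-component of $d$ is $\sqrt{k}(\partial_s \mp 2s)$. On Schwartz functions, $\partial_s - 2s$ is split injective, and its image is the kernel of $f \mapsto \int f e^{-s^2} ds$. The operator $\partial_s + 2s$ is split surjective, with kernel spanned by $e^{-s^2}$. The splittings are continuous and give the required homotopies. For (2), the usual homotopy $\int_{t_0}^t$ preserves \eqref{eq:estimates}.
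\end{proof}

Convolution with the Cauchy kernel in a variable on which $\psi$ does not depend also preserves \eqref{eq:estimates}. So the Dolbeault lemma holds in such variables, both for $\bigcup_\ell \cS^\ell$ and for negligible sequences. In particular, $\cK(0)$ is a resolution of $\Ot$.

\subsection{Exchanging complex variables}
\quad\par
Let the complex variables of $\psi$ be $(z, z_0)$ with $z \in \CC^m$, and let $p \in \Sigma$. Let $\Phi(z, z')$ be holomorphic near a point $(z(p), z'_p)$ at which $\det \Phi_{zz'} \neq 0$ and $\Phi_z = -\zeta(p)$. Consider the phase
\begin{equation*}
	\widetilde{\psi} = \psi - \re \Phi, \quad \text{with real variables } (\theta, z) \text{ and complex variables } (z', z_0).
\end{equation*}
We identify its line bundle isometrically with the pullback of $L$ by $\fr = e^\Phi \widetilde{\fr}$. Its ideal $\widetilde{J}$ is generated by $J$ and the real and imaginary parts of $\zeta + \Phi_z$. The pullback of \eqref{eq:connection} is compatible, because $\gamma = -\psi_\theta \cdot d\theta + (\zeta + \Phi_z) \cdot dz$ for it.

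\begin{lemma}
	\label{lem:exchange}
	The map $f \fr^k \mapsto e^{k\Phi} d^mz \wedge f \, \widetilde{\fr}^k$ is a quasi-isomorphism from $\cK(\psi)_p$ to the stalk of $\cK(\widetilde{\psi}; J, \nabla)[m]$ at $(p, z'_p)$.
\end{lemma}
\begin{proof}
	Put $\eta = -\Phi_z$. In the frame $\fr^k$, the differential of the target is $d_\cE + \overline{\partial}_{z'} + k\delta$, where $d_\cE$ is the differential of $\cK(\psi)$ and
	\begin{equation*}
		\delta = \delta_0 + k^{-1} \textstyle\sum_j dz^j \wedge \nabla_{\partial/\partial z^j}, \qquad \delta_0 = \sum_j (\zeta_j - \eta_j) \, dz^j \wedge.
	\end{equation*}
	The ideal $J$ and the connection $\nabla$ do not involve $z'$. By the Dolbeault lemma, we may therefore replace the target by the subcomplex of forms which are holomorphic in $z'$ and contain no $d\overline{z}'$. This is a bounded double complex with differentials $d_\cE$ and $k\delta$. It suffices to show that the cone of $u \mapsto d^mz \wedge u$ is acyclic for $\delta$.\par
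	Use $\eta$ as a coordinate in place of $z'$. Work on $U \times B$, where $B$ is a small polydisc in $\eta$ and $U$ is a neighbourhood of $p$ with $\zeta(U) \Subset B$. At each point of $U$, $\delta_0$ is the Koszul differential of the point $\zeta \in B$ on $\cO(B)$, and constants represent its only cohomology, in top degree. So the cone has a contracting homotopy $h$ for $\delta_0$, built from evaluations at $\eta_j = \zeta_j$ and the operators $f \mapsto (f - f|_{\eta_j = \zeta_j})/(\eta_j - \zeta_j)$. By Cauchy's formula, $h$ preserves $\cS^\ell(J, \nabla)$. Since $\delta - \delta_0$ lowers $\ell$ by $\tfrac{1}{2}$, we get $\delta h + h\delta = 1 - R$, where $R$ lowers $\ell$ by $\tfrac{1}{2}$. Borel summation of $\sum_j R^j$ inverts $1 - R$, so the cone is acyclic.
\end{proof}

\section{Generating families of coisotropic A-branes}
\label{sec:families}
In this section and the next, $N$ is a manifold with a closed real $2$-form $\beta$, and $P = T_\beta^*N$ is its cotangent bundle with the symplectic form $\omega = dx \wedge d\xi + \beta$. We define generating families in Subsection \ref{sub:families} and their morphisms in Subsection \ref{sub:morphisms}. In Subsection \ref{sub:units} we show that a family is locally determined by its brane.

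\subsection{Generating families}
\label{sub:families}
\quad\par
Consider a manifold $W$ with a transverse holomorphic structure $\cE$, and a map $\pi: W \to N$ which is a submersion on the leaves of $\cE \cap \overline{\cE}$ and has oriented fibres of even dimension. Let $L$ be a Hermitian line bundle over $W$ with an $\cE$-connection $D$ of curvature $-\pi^*\beta|_\cE$. Locally $\beta = db$, and the flat connection $D + \pi^*b$ defines a phase $\varphi(x, \theta, z)$, where $x$ are coordinates on $N$.

\begin{definition}
	These data form a \emph{generating family} over an open set $U \subset P$ if $0$ is a regular value of $\varphi_\theta$, and $(x, \xi) = (x, \varphi_x + b)$ embeds $\{ \varphi_\theta = 0 \}$ onto a closed submanifold $C$ of $U$.
\end{definition}

Changing $b$ by $df$ changes $\varphi$ by $-f$, so the embedding is well defined. In local arguments we translate the fibres of $P$ so that $b = 0$. On $C$, formula \eqref{eq:connection} gives a well defined unitary connection on $E := L|_C$:
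\begin{equation}
	\label{eq:brane}
	\nabla \fr = (\xi \cdot dx - \zeta \cdot dz) \fr, \qquad F^\nabla + \omega|_C = dz \wedge d\zeta.
\end{equation}
By \emph{Darboux coordinates} on an A-brane, we mean holomorphic coordinates $(z, \zeta)$ on a local leaf space which satisfy the second equation.

\begin{proposition}
	\label{prop:generate}
	The triple $(C, E, \nabla)$ is an A-brane with Darboux coordinates $(z, \zeta)$. Locally, every A-brane with Darboux coordinates arises in this way.
\end{proposition}
\begin{proof}
	The function $\varphi$ generates the Lagrangian $\Lambda = \{ \xi \cdot dx - \re(\zeta \cdot dz) \}$ in $T^*N \times T^*\CC^m$. A Lagrangian in a product immerses into the first factor if and only if it submerses onto the second. So $(z, \zeta)$ is a submersion on $C$, and $\omega|_C = \re(dz \wedge d\zeta)$ has rank $4m$. As $\dim C = \dim N + 2m$, $C$ is coisotropic. It is an A-brane by \eqref{eq:brane}.\par
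	Conversely, Darboux coordinates on an A-brane define a Lagrangian $\Lambda$ by the same formula. Locally $\Lambda$ has a non-degenerate generating function $\varphi(x, z; \theta)$ \cite[\S 19]{AGV}, and adding a square makes the number of variables even. The resulting line bundle on $C$ has the same curvature as the given one, so the two are locally isomorphic.
\end{proof}

\subsection{Morphisms and their composition}
\label{sub:morphisms}
\quad\par
For two generating families, $W \times_N W'$ is a phase with the structure $\ker(dz, dz')$ and the line bundle $L^{-1} \boxtimes L'$. Locally
\begin{equation*}
	\psi = \varphi'(x, \theta', z') - \varphi(x, \theta, z), \quad \text{with real variables } (x, \theta, \theta').
\end{equation*}
Its ideal is generated by $\varphi_\theta$, $\varphi'_{\theta'}$ and $\varphi'_x - \varphi_x$, so its critical set is $C \cap C'$. Let $K_W$ be the line bundle spanned by $d^mz$.

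\begin{definition}
	$\sHom(W, W')$ is the complex $\cK(\psi) \otimes K_W$, regarded as a complex of sheaves on $U$.
\end{definition}

We represent its sections by differential forms which are divisible by $d^mz$, taken modulo the ideal generated by $dz'$. The degree of a section is its form degree minus $(\dim W - \dim N)$. For $u \in \sHom(W, W')$ and $v \in \sHom(W', W'')$, define
\begin{equation}
	\label{eq:composition}
	v \circ u := \int_{W'/N} v \wedge u,
\end{equation}
where the integrand is cut off near the set of triples of critical points over $C \cap C' \cap C''$.

\begin{proposition}
	Formula \eqref{eq:composition} defines an associative morphism of complexes of sheaves.
\end{proposition}
\begin{proof}
	Since $v$ is divisible by $d^{m'}z'$, the product $v \wedge u$ is well defined modulo $dz''$. It is divisible by $d^mz$ and takes values in $(L^{-1} \boxtimes L'')^k$, because the connections \eqref{eq:connection} on $L'$ and $L'^{-1}$ cancel. It satisfies \eqref{eq:estimates} for the sum of the ideals of $u$ and $v$, and this sum contains the ideal of $W \times_N W''$. The zero set of the sum is $C \cap C' \cap C''$, which is closed in $C \cap C''$. So the integral satisfies the required estimates, and changing the cutoff changes it by a negligible sequence. Stokes' theorem gives the Leibniz rule and Fubini's theorem gives associativity. No extra signs occur, since the fibres have even dimension.
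\end{proof}

\subsection{Units and local uniqueness}
\label{sub:units}
\quad\par
The identity operator has a singular kernel, so it is not obvious that units exist. The next proposition provides both the units and the independence of polarization.

\begin{proposition}
	\label{prop:epsilon}
	Let $W$ generate $\cB$ near $p \in C$. Let $(z', \zeta')$ be Darboux coordinates on $\cB$ such that $(z, z')$ are coordinates on the leaf space. Then there are a generating family $W'$ of $\cB$ near $p$, with coordinates $(z', \zeta')$, and a cocycle $\epsilon \in \sHom(W, W')_p$ such that, for every generating family $V$,
	\begin{equation*}
		\epsilon \circ -: \sHom(V, W)_p \to \sHom(V, W')_p
	\end{equation*}
	is a quasi-isomorphism (of degree $\deg \epsilon$).
\end{proposition}
\begin{proof}
	Choose $\Phi(z, z')$ with $d\Phi = \zeta' \cdot dz' - \zeta \cdot dz$. Then $\det \Phi_{zz'} \neq 0$. Write $w = (\theta, z) \in \RR^d$, let $w' \in \RR^d$ be new real variables, and put
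	\begin{equation*}
		\varphi_1 = \varphi(x, w) + A|w - w'|^2, \qquad \varphi_2 = \varphi_1 - \re \Phi(z, z'), \qquad \varphi'(x, w', z') = \min_w \varphi_2.
	\end{equation*}
	Here $A$ is so large that the Hessian of $\varphi_2$ in $w$ is positive definite near the base point. The equations $\partial_w \varphi_2 = \partial_{w'} \varphi_2 = 0$ are equivalent to
	\begin{equation}
		\label{eq:critical}
		w = w', \qquad \varphi_\theta = 0, \qquad \zeta = -\Phi_z.
	\end{equation}
	They cut out a copy of $C$ regularly, on which $\partial_x \varphi_2 = \xi$ and $-2\partial_{z'} \varphi_2 = \zeta'$. So $\varphi'$ defines the required family $W'$. In flat frames, let
	\begin{equation*}
		\epsilon := e^{k\Phi} d^mz \wedge \tau, \qquad \tau := \tau(\sqrt{A}(w - w')).
	\end{equation*}
	This form is closed modulo $dz'$. Up to a power of $k$, it is a fixed form times $\sigma^k$, where $\sigma$ is a section of $L^{-1} \boxtimes L'$ with
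	\begin{equation}
		\label{eq:norm}
		\log |\sigma| = \re \Phi - 2A|w - w'|^2 + \varphi' - \varphi = -A|w - w'|^2 - (\varphi_2 - \varphi').
	\end{equation}
	So $|\sigma|$ has a non-degenerate maximum $1$ along \eqref{eq:critical}, which is the critical set of $W \times_N W'$. On this set $\nabla \sigma = (d\Phi - \zeta' \cdot dz' + \zeta \cdot dz) \sigma = 0$. Hence $\sigma^k$ satisfies \eqref{eq:estimates}, and $\epsilon$ is a cocycle in $\sHom(W, W')$.\par
	Let $\psi, \psi_1, \psi_2, \psi'$ be obtained from $\varphi, \varphi_1, \varphi_2, \varphi'$ by subtracting the function of $V$. The variable $z$ is complex for $\psi_1$ and real for $\psi_2$. Let $J_i$ be the ideal of $\psi_i$. The map $\epsilon \circ -$ factors as
	\begin{equation*}
		\cK(\psi) \xrightarrow{\ \tau \wedge\ } \cK(\psi_1) \xrightarrow{\ e^{k\Phi} d^mz \wedge\ } \cK(\psi_2; J_1, \nabla) \xrightarrow{\ \int_w\ } \cK(\psi').
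	\end{equation*}
	The first two arrows are quasi-isomorphisms by Lemmas \ref{lem:morse} and \ref{lem:exchange}. For the third, write $\psi_2 = \psi' + |y|^2$ by the Morse lemma in $w$. Then $J_2 = J_1 + (y)$. In unitary frames, the integral has the weight $e^{-k|y|^2}$, which supplies the decay in $y$. So it does map $\cK(\psi_2; J_1, \nabla)$ to $\cK(\psi')$. Its restriction to $\cK(\psi_2)$ is a quasi-isomorphism by Lemma \ref{lem:morse}, and Lemma \ref{lem:decay} concludes the proof.
\end{proof}

\begin{corollary}
	\label{cor:unique}
	The graded category with morphisms $H^* \sHom(W, W')_p$ has units. In it, any two generating families of the same germ of A-brane are isomorphic up to shift.
\end{corollary}
\begin{proof}
	There is a unique class $1$ with $\epsilon \circ 1 = \epsilon$. For any $u$ we have $\epsilon \circ (1 \circ u) = \epsilon \circ u$, hence $1 \circ u = u$. Replacing $L$ by $L^{-1}$ and $\beta$ by $-\beta$ gives a dual family $W^\vee$. Exchanging the factors $d^mz$ and $d^{m'}z'$ identifies $\sHom(W, W')$ locally with a shift of $\sHom(W'^\vee, W^\vee)$, and reverses compositions up to sign. So the same argument gives a right unit, which must equal the left one. By the Yoneda lemma, $\epsilon$ is invertible.\par
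	Given two families of the same brane, choose $(z', \zeta')$ satisfying the hypothesis of Proposition \ref{prop:epsilon} for both. We may then assume that they have the same Darboux coordinates, so that they generate the same Lagrangian $\Lambda$. Two generating functions of a Lagrangian germ agree after adding constants and non-degenerate quadratic forms in new variables, and changing the variables $\theta$ fibrewise \cite[\S 19]{AGV}. By Lemma \ref{lem:morse}, these operations induce isomorphisms on $H^* \sHom(V, -)_p$. They commute with precomposition, so the Yoneda lemma applies again.
\end{proof}

We call the isomorphisms obtained in the last step \emph{stable equivalences}.

\section{Morphism spaces on clean intersections}
\label{sec:clean}

\subsection{Adapted transverse holomorphic structures}
\quad\par
Suppose that $S = C \cap C'$ is a clean intersection. Following \cite{LXY}, a transverse holomorphic structure $\cE_S$ on $S$ is \emph{adapted} if it contains $\ker \Omega \cap \ker \Omega'$, its real vectors are exactly $(TC)^{\perp \omega} \cap (TC')^{\perp \omega}$, and the curvature of $E^* \otimes E'$ vanishes on it. Then $(S, \cE_S, E^* \otimes E')$ is a phase with $J = 0$. We denote its complex by $\cK(S, \cE_S)$, and call it the \emph{transverse Dolbeault complex}.\par
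We say that $W$ and $W'$ are \emph{in general position} if $S$ is clean and $(z, z')$ is a submersion on $S$. By Propositions \ref{prop:generate} and \ref{prop:linear}, such families exist near each point of a clean intersection.

\begin{proposition}
	\label{prop:clean}
	Let $W, W'$ be in general position. Then $\cE_S := \ker (dz, dz')$ is adapted, and there is a quasi-isomorphism
	\begin{equation*}
		\sHom(W, W') \to \cK(S, \cE_S) \otimes \kappa
	\end{equation*}
	of locally constant degree. Here $\kappa$ is the tensor product of $K_W|_S$ with an orientation local system.
\end{proposition}
\begin{proof}
	The map $TS \to TY \oplus TY'$ has kernel $(TC)^{\perp \omega} \cap (TC')^{\perp \omega}$, and its image has half dimension (see Appendix \ref{app:linear}). So $(dz, dz')$ is an isomorphism on this image, and $\cE_S$ has the required real vectors. The other two conditions follow from \eqref{eq:brane}.\par
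	The common kernel of the differentials of $\varphi_\theta$, $\varphi'_{\theta'}$ and $\varphi'_x - \varphi_x$ is $TC \cap TC' = TS$. Thus $\psi$ is Morse-Bott on each leaf $\{(z, z') = \mathrm{const}\}$, and $S$ is transverse to these leaves. Choose a normal bundle of $S$ tangent to the leaves, and split it into positive and negative definite subbundles for the Hessian. A leafwise exponential map turns the positive subbundle into a positive cycle over $S$. Integration over it is a quasi-isomorphism by Lemma \ref{lem:morse}, and $\kappa$ records its orientations.
\end{proof}

\subsection{Symbols and endomorphisms}
\label{sub:symbols}
\quad\par
Let $W_0, W_1$ be generating families of the same brane in general position, which means that $(z_0, z_1)$ are coordinates on $Y$. Define $\Phi_{01}(z_0, z_1)$ by requiring that $e^{\Phi_{01}} \fr_0^{-1} \fr_1$ is the identity of $E$. By \eqref{eq:brane},
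\begin{equation*}
	d\Phi_{01} = \zeta_1 \cdot dz_1 - \zeta_0 \cdot dz_0, \qquad \psi|_C = -\re \Phi_{01}.
\end{equation*}
By Proposition \ref{prop:clean}, $\sHom(W_0, W_1)$ has a single cohomology sheaf, and integration over a positive cycle identifies it with $\Ot_C \cdot e^{k\Phi_{01}} d^mz_0$. We write $[a]$ for the class corresponding to $a \in \Ot_C$, and call $a$ its \emph{symbol}.

\begin{proposition}
	\label{prop:symbols}
	Let $W_0, W_1, W_2$ generate the same brane and be pairwise in general position. Then $[b] \circ [a] = \pm [c]$, where the sign does not depend on $a$ or $b$, and
	\begin{equation}
		\label{eq:saddle}
		c \, e^{k\Phi_{02}} = \int b(z_1, z_2) \, a(z_0, z_1) \, e^{k(\Phi_{01} + \Phi_{12})} d^mz_1.
	\end{equation}
	The integral is over a small steepest descent disc through the non-degenerate saddle point.
\end{proposition}
\begin{proof}
	In the coordinates \eqref{eq:morse}, $[a]$ is represented by $a e^{k\Phi_{01}} d^mz_0 \wedge \tau(y^+)$. We will use the following remark. Let $f$ be a Morse-Bott function, and consider a closed form bounded by a power of $k$ times $e^{-kf}$. Up to sign, its integral over a maximal positive disc through a critical point does not depend on the disc, with an error exponentially smaller than the value of $e^{-kf}$ at that point. Indeed, such discs form a connected family, and we can apply Stokes' theorem. In particular, symbols are independent of the positive cycle up to sign, and stable equivalences preserve them up to sign. So we may assume that $W_2$ is obtained from $W_1$ by Proposition \ref{prop:epsilon}, with $\Phi = \Phi_{12}$.\par
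	We claim that $\epsilon = \pm [1]$. Let $\Gamma$ be a positive cycle for $W_1 \times_N W_2$. The class of $\epsilon$ is non-zero, so comparing degrees gives $\dim \Gamma = d$. By \eqref{eq:norm}, $|\sigma| \leq 1$, which means that
	\begin{equation*}
		2A|w - w'|^2 \geq \varphi' - \varphi + \re \Phi.
	\end{equation*}
	On each disc of $\Gamma$, both sides vanish at the centre and the right hand side has a non-degenerate minimum there. So $w - w'$ is a local coordinate on the disc, and $\int_\Gamma \tau = \pm 1 + O(k^{-\infty})$. This proves the claim, and shows that $b\epsilon$ represents $\pm [b]$.\par
	Now fix $z_0$ and $z_2$. The symbol of $[b] \circ [a]$ is computed by integrating the closed form
	\begin{equation*}
		b \, a \, e^{k(\Phi_{01} + \Phi_{12})} d^mz_1 \wedge \tau(\sqrt{A}(w - w')) \wedge \tau(y^+)
	\end{equation*}
	first over $w$ and then over a positive cycle for $W_0 \times_N W_2$. Together these form a maximal positive disc for the function
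	\begin{equation*}
		\psi_2 = -\re(\Phi_{01} + \Phi_{12}) + |y^+|^2 - |y^-|^2 + A|w - w'|^2
	\end{equation*}
	of Proposition \ref{prop:epsilon}. By the remark, we may replace it by the product of a steepest descent disc in $z_1$ with discs in $y^+$ and $w - w'$. The two forms $\tau$ integrate to $1$, leaving \eqref{eq:saddle}.
\end{proof}

\begin{corollary}
	\label{cor:end}
	The cohomology of $\sHom(W, W)$ lies in degree $0$. It is locally isomorphic to $\Ot_C$ with the product
	\begin{equation}
		\label{eq:star}
		a \star b = \sum_\alpha \frac{\hbar^{|\alpha|}}{\alpha!} \, \partial_\zeta^\alpha a \, \partial_z^\alpha b.
	\end{equation}
\end{corollary}
\begin{proof}
	Apply Proposition \ref{prop:epsilon} with $(z', \zeta') = (\zeta, -z)$ and $\Phi = -z \cdot z'$. Since $\epsilon$ is invertible, every endomorphism of $W$ can be written uniquely as
	\begin{equation*}
		\Op(a) := \pm (k/2\pi\sqrt{-1})^m \, [a] \circ \epsilon, \qquad [a] \in H^*\sHom(W', W).
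	\end{equation*}
	So the cohomology lies in a single degree, which is $0$ because it contains the unit. Take a family $W_0$ of the same brane in general position with both $W$ and $W'$. By Proposition \ref{prop:symbols} applied twice, and for the right choice of sign, $\Op(a)$ acts on $u = c \, e^{k\Phi_{01}} \in H^*\sHom(W_0, W)$ by
	\begin{equation*}
		u \mapsto \left( \frac{k}{2\pi\sqrt{-1}} \right)^m \iint a(z, \eta) \, e^{k\eta \cdot (z - z_1)} u(z_0, z_1) \, d^mz_1 \, d^m\eta.
	\end{equation*}
	The saddle point expansion of this integral is the usual action of $a(z, \hbar \partial_z)$ on a WKB function, and such operators compose by \eqref{eq:star}. The action is faithful, because $W_0$ is isomorphic to a shift of $W$.
\end{proof}

\section{The category of quantized A-branes}
\label{sec:category}
We now glue generating families, pass from $P$ to $X$, and study when a brane has a global quantization.

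\subsection{Gluing}
\quad\par
The relation $\epsilon \circ 1 = \epsilon$ holds on open sets, so the units of Corollary \ref{cor:unique} form a section of the cohomology sheaf of $\sHom(W, W)$. By Corollary \ref{cor:end}, this section is represented by a global cocycle. Composition with it is a quasi-isomorphism and is idempotent on hypercohomology, hence is the identity there. So generating families and their formal shifts form a presheaf of cohomologically unital dg categories on $P$. As usual, units can be made strict by the Yoneda embedding \cite[Section 2]{Sei}.\par
Let $\mathscr{A}_P$ be the associated sheaf of dg categories, in the homotopical sense. We use its standard description by twisting cochains (see \cite{BHW}). An object is given by shifted families $W_i$ over the members of an open cover, together with sections $g_{i_0 \ldots i_n}$ of $\sHom^{1-n}(W_{i_n}, W_{i_0})$, $n \geq 1$, which satisfy the Maurer-Cartan equation and have $g_{ij}$ invertible in cohomology. Morphisms are given by the twisted \v{C}ech complex, which is locally quasi-isomorphic to $\sHom(W_i, W'_j)$.

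\begin{definition}
	A \emph{quantization} of an A-brane $\cB$ in $P$ is such an object in which every $W_i$ generates $\cB$. We denote it again by $\cB$.
\end{definition}

By Corollaries \ref{cor:unique} and \ref{cor:end}, there is no negative cohomology between isomorphic families. So any ordinary cocycle of isomorphisms $[g_{ij}]$ in $H^0$ extends to a twisting cochain, uniquely up to equivalence.

\subsection{Presentations of a symplectic manifold}

\begin{definition}
	\label{def:presentation}
	A \emph{presentation} of $(X, \omega)$ is an open disc bundle $r: \widetilde{X} \to X$, embedded as a coisotropic submanifold of some $P = T_\beta^*N$, such that the symplectic form of $P$ restricts to $r^*\omega$.
\end{definition}

An open subset of $P$ is its own presentation.

\begin{proposition}
	\label{prop:presentation}
	If $TX \oplus \CC^l$ has a Lagrangian subbundle $\mathcal{V}$, then $X$ has a presentation with $N = X \times \RR^l$ and $\beta = \omega$.
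\end{proposition}
\begin{proof}
	The zero section over $X \times 0$ is a symplectic submanifold of $P$, whose symplectic normal bundle is $(TX, -\omega) \oplus \CC^l \cong \mathcal{V} \oplus \mathcal{V}^*$. By the symplectic neighbourhood theorem, a neighbourhood of it is modelled on $\mathcal{V} \oplus \mathcal{V}^*$ with the form $\omega + d\langle v^*, \nabla v \rangle$. Take for $\widetilde{X}$ a disc bundle in $\{ v^* = 0 \}$.
\end{proof}

An A-brane $\cB$ on $X$ pulls back to an A-brane $r^*\cB$ in $P$. A \emph{quantization} of $\cB$ is a quantization of $r^*\cB$ near the zero section $X \subset P$. These form a full subcategory $\mathscr{A}_X$ of the restriction $\mathscr{A}_P|_X$. In Appendix \ref{app:isotopy}, we show that $\mathscr{A}_X$ is invariant under Hamiltonian isotopies of the presentation.

\subsection{Existence of quantizations}
\quad\par
A \emph{polarization} of $\cB$ is a globally defined holomorphic Lagrangian foliation of its local leaf spaces. A Lagrangian brane is trivially polarized.

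\begin{proposition}
	\label{prop:existence}
	Suppose that either \emph{(a)} $\cB$ has a polarization, or \emph{(b)} $H^2(C, \cO_C) = 0$. Then $\cB$ has a quantization if the classes $o_1 \in H^1(C, \ZZ)$ and $o_2 \in H^2(C, \ZZ/2)$ defined in the proof vanish. In case \emph{(b)}, it suffices that $o_1$ and the Bockstein image of $o_2$ in $H^3(C, \ZZ)$ vanish.
\end{proposition}
\begin{proof}
	The degrees of the isomorphisms between local generating families form a cocycle, whose class is $o_1$. As $o_1 = 0$, we can shift all local families so that these degrees are zero.\par
	(a) Use only families for which the level sets of $z$ are the leaves of the polarization. Any two of them are locally related by a stable equivalence inducing the identity on $E$. A composition of such equivalences from a family to itself preserves symbols up to sign, so it is $\pm 1$. We obtain a $\{\pm 1\}$-gerbe, whose class is $o_2$. A trivialization of it is a cocycle $[g_{ij}]$.\par
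	(b) Call a morphism between families in general position \emph{elliptic} if its symbol is
	\begin{equation*}
		(k/2\pi)^{m/2} (\det \partial_{z_0} \partial_{z_1} \Phi_{01})^{1/2} (a_0 + \hbar a_1 + \cdots), \qquad a_j \in \cO_C, \quad a_0 \text{ invertible}.
	\end{equation*}
	Let $H$ be the Hessian of $\Phi_{01} + \Phi_{12}$ in $z_1$. The leading term of \eqref{eq:saddle} carries the factor $(2\pi/k)^{m/2} \det(-H)^{-1/2}$, and
	\begin{equation*}
		\partial_{z_0} \partial_{z_2} \Phi_{02} = -(\partial_{z_0} \partial_{z_1} \Phi_{01}) H^{-1} (\partial_{z_1} \partial_{z_2} \Phi_{12}).
	\end{equation*}
	So a composition of elliptic morphisms is elliptic, and the coefficients $a_0$ multiply up to sign. If one factor is elliptic, \eqref{eq:saddle} can be solved uniquely for the other, order by order. Hence elliptic morphisms are invertible, and if two of $u, v, v \circ u$ are elliptic then so is the third.\par
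	Call an isomorphism $f$ between any two local families \emph{classical} if $f \circ u$ is elliptic for one, and hence for every, elliptic $u$ whose source is in general position with both. Classical isomorphisms form a gerbe $\mathscr{G}$, whose automorphism sheaves are $(\cO_C[[\hbar]]^\times, \star)$ by the proof of Corollary \ref{cor:end}. Those which preserve $a_0$ up to sign, taken modulo $1 + \hbar \cO_C[[\hbar]]$, form a $\{\pm 1\}$-gerbe. Its class is $o_2$. The quotient of $\mathscr{G}$ by $1 + \hbar \cO_C[[\hbar]]$ is classified by the image of $o_2$ in $H^2(C, \cO_C^\times)$. This group injects into $H^3(C, \ZZ)$, so the image vanishes.\par
	Cover $C$ by small geodesic balls. Their finite intersections are convex in adapted coordinates, hence acyclic for $\cO_C$ and $\cO_C^\times$. We can thus choose classical $[g_{ij}]$ which form a cocycle modulo $\hbar$. If they form a cocycle modulo $\hbar^n$, the defect modulo $\hbar^{n+1}$ is central and is a $2$-cocycle with values in $\cO_C$. It can be removed by factors in $1 + \hbar^n \cO_C$. The process converges $\hbar$-adically.
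\end{proof}

\begin{theorem}[$=$ Theorem \ref{thm:A}]
	\label{thm:category}
	Every A-brane on $X$ has local quantizations, which are locally unique up to isomorphism and shift. In $\mathscr{A}_X$, the complex $\sHom(\cB, \cB')$ is supported on $C \cap C'$, and the cohomology of $\sHom(\cB, \cB)$ is locally $(\Ot_C, \star)$ in degree $0$. A global quantization exists if $H^1(C, \ZZ) = H^2(C, \cO_C) = 0$ and $H^3(C, \ZZ)$ has no $2$-torsion.
\end{theorem}
\begin{proof}
	The branes $\cB$ and $r^*\cB$ have the same local leaf spaces. Apply Proposition \ref{prop:generate} and Corollaries \ref{cor:unique} and \ref{cor:end} to $r^*\cB$, and then use Proposition \ref{prop:existence}.
\end{proof}

\begin{example}
	Let $(X, \Omega)$ be a smooth Nakajima quiver variety with $\re \Omega$ exact, and let $\omega = \operatorname{Im} \Omega$. Then $X$ is stably polarized \cite{MO} and has no odd integral cohomology \cite{Nak}. Also $H^2(X, \cO_X) = 0$, by Grauert-Riemenschneider vanishing. So its canonical coisotropic A-brane has a quantization.
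\end{example}

\begin{theorem}[$=$ Theorem \ref{thm:B}]
	\label{thm:clean}
	Let $\cB, \cB'$ be quantized A-branes on $X$ with a connected clean intersection $S$. Up to shift, the following statements hold.
	\begin{enumerate}
		\item Near each point, $\sHom(\cB, \cB') \simeq \cK(S, \cE_S)$ for some adapted $\cE_S$.
		\item If $\cB, \cB'$ are given by generating families in general position, then $\cE_S$ is defined globally and $\sHom(\cB, \cB') \simeq \cK(S, \cE_S) \otimes \kappa$.
		\item Suppose in addition that $S$ is compact, and that $E^* \otimes E'$ either has non-degenerate curvature or is trivial as a bundle with connection. Then
		\begin{equation*}
			\Hom_X(\cB, \cB') \cong \{ H_{\cE_S}^*(S, (E^* \otimes E')^k \otimes \kappa) \}^{\mathrm{t}},
		\end{equation*}
		where cohomology classes are measured by the $L^2$ norms of their harmonic representatives.
	\end{enumerate}
\end{theorem}
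\begin{proof}
	For (2), apply Proposition \ref{prop:clean} to $r^{-1}(S)$ and restrict to $S$ by Lemma \ref{lem:morse} (2). Statement (1) follows, because by Corollary \ref{cor:unique} we may locally choose the families in general position.\par
	For (3), let $\Box_k$ be the Laplacian of the elliptic complex at level $k$. On balls of radius $k^{-1/2}$, rescaled to unit size and in radial gauge, the operators $k^{-1}\Box_k$ are uniformly elliptic with coefficients bounded in $C^\infty$. By elliptic estimates, $(u_k)$ lies in some $\cS^\ell$ if and only if there is an $\ell'$ with $\| (1 + k^{-1}\Box_k)^j u_k \|_{L^2} = O(k^{\ell'})$ for all $j$.\par
	The non-zero eigenvalues of $\Box_k$ are bounded below uniformly in $k$. This is clear for the trivial bundle. For non-degenerate curvature, $\cE_S$ is a complex structure, and for large $k$ we have $\Box_k \geq ck$ in all degrees but one \cite[Section 8.2]{MM}. Every non-zero eigenvalue in the remaining degree also occurs in an adjacent degree. So the harmonic projector and the Green operator preserve both $\bigcup_\ell \cS^\ell$ and the negligible sequences, and the Hodge decomposition gives (3).
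\end{proof}

\section{Morphism spaces commute with brane reduction}
\label{sec:reduction}
Let $G$ be a compact connected Lie group acting on $X$ with moment map $\mu$. We use the same letter for $a \in \fg$ and the vector fields it induces. Following \cite{LXY}, an A-brane is $G$\emph{-invariant} if $C$ is invariant and $(E, \nabla)$ is equivariant. Its moment map is
\begin{equation*}
	\nu(a) = \sqrt{-1} \mu_\cB(a), \qquad \mu_\cB(a) := \cL_a - \nabla_a + \mu(a).
\end{equation*}
Its reduction $\cB_\red$ is the quotient by $G$ of $\cB^0 := \cB|_{\nu^{-1}(0)}$.\par
We assume that the presentation is \emph{equivariant}. This means that $G$ acts on $(N, \beta)$ with an equivariant moment map $\mu_N$, that $\widetilde{X}$ is an invariant $G$-disc bundle, and that the moment map $\xi(a) + \mu_N(a)$ of $P$ restricts to $r^*\mu(a)$. Proposition \ref{prop:presentation} gives such a presentation when $\mathcal{V}$ is invariant.\par
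We also fix an invariant open set $N^\circ \subset N$ on which $G$ acts freely, and which contains the image of $S^0 := \nu^{-1}(0) \cap \nu'^{-1}(0)$ for the pair of branes under consideration. All reductions are taken over $N^\circ$. Nothing is lost, since the reduced morphism complex is supported on $S^0/G$. Over $N^\circ$, translation by the pairing of $\mu_N$ with a connection form makes $\mu_N = 0$ and $\beta$ basic. Then $P \sslash G$ is a twisted cotangent bundle of $N^\circ/G$, in which $r^{-1}(\mu^{-1}(0))/G$ is a presentation of $X \sslash G$.

\subsection{Invariant generating families}
\quad\par
A generating family is \emph{invariant} if $G$ acts on all of its data, covering the action on $N$. Then $G$ and $\fg$ act on morphism complexes over invariant open sets, and averaging makes the invariant subcomplex $\sHom(W, W')^G$ a direct summand.

\begin{lemma}
	\label{lem:invariant}
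	Let $W, W'$ be invariant generating families.
	\begin{enumerate}
		\item The cohomology of the invariant subcomplex is the space of classes fixed by $G$ and killed by $\fg$. In particular, units have invariant representatives.
		\item Let $f_a = \cL_a - \nabla_a$, for an invariant compatible connection on $L^{-1} \boxtimes L'$. Invariant sections satisfy \eqref{eq:estimates} for the larger ideal $J + (f_a)_{a \in \fg}$. They are supported where $\nu = \nu'$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	(1) Suppose that $u$ is a cocycle and $\cL_a u = dv_a$, with $v_a$ linear in $a$. Then
	\begin{equation*}
		\exp(a)^* u - u = d \int_0^1 \exp(ta)^* v_a \, dt.
	\end{equation*}
	Integrating this along a bounded measurable logarithm $G \to \fg$ shows that $u$ is cohomologous to its average. The unit class is killed by $\fg$, since $\cL_a$ is a derivation.\par
	(2) If $u \in \cS^\ell$ is invariant, then $0 = \cL_a u = \nabla_a u + kf_a u + B_a u$, where $B_a$ is a bundle endomorphism independent of $k$. So $f_a u \in \cS^{\ell - 1/2}$. The $\fg^*$-valued section $(f_a u)_a$ is again invariant, so we can iterate. On the critical set, $f_a = \mu_{\cB'}(a) - \mu_\cB(a)$.
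\end{proof}

An \emph{equivariant quantization} of an invariant A-brane is one glued from invariant families by an invariant twisting cochain. Lemma \ref{lem:invariant} applies equally to the twisted \v{C}ech complexes, and we write $\Hom_X(\cB, \cB')^G$ for the space in (1).

\subsection{Reduction of generating families}
\quad\par
We now work over $N^\circ$. Pullback along $q: N^\circ \to N^\circ/G$ sends generating families to invariant ones, and sends morphisms to invariant morphisms. It commutes with \eqref{eq:composition}.

\begin{definition}
	\label{def:regular}
	An invariant family $W$ is \emph{basic} if it is of the form $q^*V$. It is \emph{regular} if $\fg \otimes \CC \to (TW \otimes \CC)/\cE$ is injective at every point. An equivariantly quantized A-brane is \emph{regular} if, over $N^\circ$ and near $\nu^{-1}(0)$, it is glued from regular families. It is \emph{basic} if $\nu \equiv 0$ and, over $N^\circ$, it is glued from basic families.
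\end{definition}

For an invariant family without complex variables, $\cL_a - D_a$ is locally constant and equals $\mu_\cB(a)$ on $C$. So every equivariant quantization of a Lagrangian brane with $\nu = 0$ is basic.

\begin{remark}
	These conditions on the families can always be met locally. If $\nu \equiv 0$, pull back a family of $\cB_\red$. If $0$ is a regular value of $\nu$, then $\fg \otimes \CC$ acts freely on $Y$ near $\nu^{-1}(0)$. The local normal form of the moment map gives Darboux coordinates with $z \in Z := G_\CC \times \CC^{m - \dim G}$ and $\mu_\cB(a) = \zeta \cdot dz(a)$. Extend them equivariantly around an orbit. As $\re \mu_\cB = \mu$, the Lagrangian $\Lambda$ of Proposition \ref{prop:generate} is pulled back from $T^*((N^\circ \times Z)/G)$. A generating function there pulls back to a regular family.
\end{remark}

Let $W$ be regular. Then $\cE^0 := \cE \oplus (\fg \otimes \CC)$ is a transverse holomorphic structure. Extend $D$ to it by $D_a := \cL_a$. The curvature is still $-\pi^*\beta$, since $D$ is invariant and $\beta$ is basic. Denote the result by $W^0$. All of its data descend to $W_\red := W^0/G$, so that $W^0 = q^*W_\red$.

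\begin{proposition}
	\label{prop:adjunction}
	$W^0$ and $W_\red$ are generating families of $\cB^0$ and $\cB_\red$ respectively. For every generating family $V$ over $N^\circ/G$, pullback of forms is an isomorphism of complexes
	\begin{equation}
		\label{eq:adjunction}
		\sHom(V, W_\red) \cong \sHom(q^*V, W)^G,
	\end{equation}
	which commutes with precomposition.
\end{proposition}
\begin{proof}
	Choose a basic primitive of $\beta$, coordinates $z = (s, z_0)$ with $\cE^0 = \ker dz_0$, and a frame $\fr$ which is flat along $\cE^0$. Then $W^0$ has the same function $\varphi$ as $W$, but $s$ is now a real variable. Write $\zeta = (\zeta_s, \zeta_0)$. The critical set of $W^0$ is $\{ \zeta_s = 0 \} \subset C$, which is cut out regularly. Since $\cL_a \fr = 0$, formula \eqref{eq:brane} gives $\mu_\cB(a) = \zeta_s \cdot ds(a)$. The matrix $ds(a)$ is invertible, so this critical set is $\nu^{-1}(0)$. The first statement follows.\par
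	Let $\cE''$ and $J$ be the structure and the ideal of $q^*V \times_N W$. The quotient of this manifold by $G$ is $V \times_{N/G} W_\red$, whose structure pulls back to $(\cE'' \oplus \fg \otimes \CC)/(\fg \otimes \CC) \cong \cE''$. So at each level $k$, pullback identifies the smooth complex on the quotient with the invariant smooth complex, as in \cite[Proposition C.3]{LXY}.\par
	It remains to compare the estimates. The ideal of the quotient pulls back to $J^0 = J + (\zeta_s, \overline{\zeta}_s)$, and compatible connections on the two sides agree modulo $J^0$. By \eqref{eq:connection}, $f_a \equiv \zeta_s \cdot ds(a)$ modulo $J$. Also $\overline{f_a} = -f_a$, since $\cL_a$ and $\nabla_a$ are both unitary. Hence $J^0 = J + (f_a)$, and by Lemma \ref{lem:invariant} the two classes of invariant sequences coincide. Finally, pullback commutes with fibre integration.
\end{proof}

\subsection{Reduction of morphism spaces}

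\begin{theorem}[$=$ Theorem \ref{thm:C}]
	\label{thm:reduction}
	Let $\cB, \cB'$ be equivariantly quantized A-branes, with $\cB'$ regular and $\cB$ basic or regular.
	\begin{enumerate}
		\item $\cB_\red$, $\cB'_\red$ and $\cB^0 = q^*\cB_\red$ inherit quantizations, and
		\begin{equation*}
			\Hom_{X \sslash G}(\cB_\red, \cB'_\red) \cong \Hom_X(\cB^0, \cB')^G.
		\end{equation*}
		\item If $\cB$ is basic, then $\Hom_{X \sslash G}(\cB_\red, \cB'_\red) \cong \Hom_X(\cB, \cB')^G$.
		\item If $N^\circ = N$ and $\cB$ is given by a single regular family, there is a spectral sequence
		\begin{equation*}
			E_1^{-i, j} = \left( \textstyle\bigwedge^i \fg \otimes \Hom_X^j(\cB, \cB') \right)^G \Longrightarrow \Hom_{X \sslash G}^{j - i}(\cB_\red, \cB'_\red).
		\end{equation*}
	\end{enumerate}
\end{theorem}
\begin{proof}
	(1) Consider first a regular brane $\cB$, glued from families $W_i$ by $g_{ij}$. Let $c_i: W_i^0 \to W_i$ be the invariant class which corresponds to the unit under \eqref{eq:adjunction}. On cohomology, \eqref{eq:adjunction} is then $u \mapsto c_i \circ q^*u$. So there are unique classes $g_{ij}^\red: (W_j)_\red \to (W_i)_\red$ with
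	\begin{equation*}
		c_i \circ q^* g_{ij}^\red = g_{ij} \circ c_j.
	\end{equation*}
	By uniqueness they form a cocycle, which defines the quantization of $\cB_\red$. By \eqref{eq:adjunction} and Corollary \ref{cor:end}, $\sHom(\cB^0, \cB)^G$ has cohomology only in degree $0$. Hence the $c_i$ glue to a global invariant morphism $c: \cB^0 \to \cB$.\par
	Consider next a basic brane. Locally on the quotient, $\sHom(q^*V, q^*V')^G$ is the tensor product of $\sHom(V, V')$ with the complex $\bigwedge \fg^*$ of invariant forms on $G$. For two families of the same brane, its lowest cohomology is therefore that of $\sHom(V, V')$. So the cocycle $[g_{ij}]$ descends. This gives a quantization of $\cB_\red$ with $q^*\cB_\red \cong \cB$ over $N^\circ$.\par
	Let $c'$ be the morphism constructed above for $\cB'$. We obtain a morphism of complexes of sheaves
	\begin{equation*}
		\sHom(\cB_\red, \cB'_\red) \to \sHom(\cB^0, \cB')^G, \qquad u \mapsto c' \circ q^*u.
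	\end{equation*}
	Locally it induces \eqref{eq:adjunction} on cohomology, so it is a quasi-isomorphism. Restricting to the zero section $X \sslash G$ and taking hypercohomology proves (1).\par
	(2) Since $\nu \equiv 0$, Lemma \ref{lem:invariant} shows that $\sHom(\cB, \cB')^G$ is supported on $S^0$. So it can be computed over $N^\circ$, where $\cB \cong \cB^0$.\par
	(3) Let $W$ be the family of $\cB$, and let $J$ and $\nabla$ belong to $W \times_N W'$. By Lemma \ref{lem:decay}, we may compute $\sHom(W^0, W')$ using the classes $\cS^\ell(J, \nabla)$. Filter this complex by the number of factors $ds$. The filtration is $G$-invariant and is preserved by postcomposition, so it extends to the \v{C}ech complex for $\cB'$. The trivialization $\cE^0/\cE \cong \fg \otimes \CC$ is equivariant and flat along $\cE$. It identifies the graded piece with $\dim G - i$ factors $ds$ with $\bigwedge^i \fg \otimes \sHom(W, \cB')[i]$. Now take invariants and use (1).
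\end{proof}

\section{The A-model on the cotangent bundle of a complex manifold}
\label{sec:cotangent}
Let $M$ be a complex manifold with a Hermitian holomorphic line bundle $L_M$, and let $X = P = T^*M$. The zero section $\cB$ is generated by $W = M$, with no auxiliary variables and the trivial line bundle. Choose a metric on $M$, and let $W'$ be the set of triples $(x, p, z)$ with $p \in T_x^*M$ and $z \in M$ close to $x$. Take $z$ as the complex variable, and equip the pullback of $L_M$ along $z$ with the metric given by
\begin{equation*}
	\varphi'(x, p, z) = \log |\fr(z)|_{L_M} - \langle p, \exp_x^{-1} z \rangle.
\end{equation*}
The critical set is $\{ z = x \}$, on which $\xi = p$. By \eqref{eq:brane}, the connection is $\nabla^{L_M} - 2\sqrt{-1} \operatorname{Im} (\xi^{1, 0})$. So $W'$ generates the space-filling A-brane $\cB_{\operatorname{cc}}$ of \cite[Proposition 7.1]{LXY}. The two families are in general position. The positive subbundle is isomorphic to $TM$, so $\kappa$ is trivial. If $M$ is compact and connected and $L_M$ is positive, Theorem \ref{thm:clean} gives
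\begin{equation*}
	\Hom_X^{j + \dim_\RR M}(\cB, \cB_{\operatorname{cc}}) \cong \{ H_{\overline{\partial}}^{0, j}(M, L_M^k) \}^{\mathrm{t}}.
\end{equation*}

\begin{example}
	In this situation, let $G$ act on $(M, L_M)$, freely on the zero set of the K\"ahler moment map $\mu_M$, and use the K\"ahler metric above. Take for $N^\circ$ a small invariant neighbourhood of $S^0 = \mu_M^{-1}(0)$. Then $\cB$ is basic and $\cB_{\operatorname{cc}}$ is regular. Their reductions meet cleanly in $M \sslash G$ \cite[Subsection 7.4]{LXY}, on which the variables $z_0$ are holomorphic coordinates. So the reduced families are in general position. Since $L_M$ is positive, the Hessian is negative in the additional real variables, and the shift and $\kappa$ are unchanged. Theorems \ref{thm:clean} and \ref{thm:reduction} give
	\begin{equation*}
		\{ H_{\overline{\partial}}^{0, *}(M \sslash G, L_{M \sslash G}^k) \}^{\mathrm{t}} \cong \{ H_{\overline{\partial}}^{0, *}(M, L_M^k)^G \}^{\mathrm{t}}.
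	\end{equation*}
	Thus the large level form of Guillemin-Sternberg theorem \cite{GS}, which is an input in \cite{LXY}, is here a consequence of the general reduction theorem.
\end{example}

\begin{example}
	Let $M = \CC^*$ and $G = \mathbb{S}^1$, with $L_M$ trivial. Then $(\cB_{\operatorname{cc}})_\red$ is the zero section of $T^*\RR$, whose endomorphism algebra is $\cR$. On the other hand, $\Hom_X(\cB_{\operatorname{cc}}, \cB_{\operatorname{cc}})^G$ contains all powers of $\hbar z \partial_z$. So $\cB^0$ cannot be replaced by $\cB$ in Theorem \ref{thm:reduction} (1).
\end{example}

\appendix
\section{Linear algebra of general position}
\label{app:linear}
Let $p$ be a point of a clean intersection $S = C \cap C'$. The image $\Lambda$ of $T_pS$ in $T_pY \oplus T_pY'$ is the linear symplectic reduction of the diagonal by $T_pC \oplus T_pC'$. So it is Lagrangian for $\operatorname{Im}(\Omega' - \Omega)$.

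\begin{proposition}
	\label{prop:linear}
	There are complex Lagrangian subspaces $l \subset T_pY$ and $l' \subset T_pY'$ such that $l \oplus l'$ is transverse to $\Lambda$.
\end{proposition}
\begin{proof}
	Decompose $T_pY$ and $T_pY'$ into complex symplectic planes, and write their sum as $\Pi \oplus V$, where $\Pi$ is one of the planes. The isotropic subspace $\Lambda \cap \Pi$ has real dimension at most $2$, so some complex line $l_1 \subset \Pi$ meets it only in $0$. The projection $\Lambda_1$ of $\Lambda \cap (l_1 \oplus V)$ to $V$ is Lagrangian. By induction, it is transverse to a sum $l_2$ of complex lines, one in each remaining plane. Then $\Lambda \cap (l_1 \oplus l_2) = 0$.
\end{proof}

\section{Isotopies of presentations}
\label{app:isotopy}

\begin{proposition}
	Two presentations of $X$ which differ by a Hamiltonian isotopy $\phi_t$ of $P$ define equivalent sheaves of dg categories.
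\end{proposition}
\begin{proof}
	Let $(t, t^*)$ be coordinates on $T^*\RR$, and let $H_t$ generate the isotopy. The trace of $\phi_t(\widetilde{X})$ is a coisotropic submanifold of $P \times T^*\RR$ contained in the zero set of $h = t^* + H_t$. Quantizations of A-branes pulled back to it form a sheaf $\widehat{\mathscr{A}}$ of dg categories on $X \times [0, 1]$. Restricting generating families to a fixed value of $t$ is a dg functor to the category $\mathscr{A}_t$ of the presentation $\phi_t(\widetilde{X})$.\par
	Consider two such families. Since $h$ vanishes on both branes, $\varphi_t + H_t(x, \varphi_x) = b \cdot \varphi_\theta$ and $\varphi'_t + H_t(x, \varphi'_x) = b' \cdot \varphi'_{\theta'}$ for some real functions $b, b'$. Write $H_t(x, \varphi'_x) - H_t(x, \varphi_x) = c \cdot \psi_x$. Then the real vector field
	\begin{equation*}
		v = \partial_t + c \cdot \partial_x - b \cdot \partial_\theta - b' \cdot \partial_{\theta'}
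	\end{equation*}
	kills $\psi$, $z$ and $z'$. On the critical set it is the Hamiltonian vector field of $h$. In flow box coordinates for $v$, the phase $\psi$ does not depend on $t$. By Lemma \ref{lem:morse} (2), the cohomology sheaves of the morphism complexes are locally constant along $[0, 1]$, and restriction to a fixed $t$ is a quasi-isomorphism on stalks.\par
	Let $\operatorname{pr}$ be the projection of $X \times [0, 1]$ onto $X$. We have shown that $\operatorname{pr}_* \widehat{\mathscr{A}} \to \mathscr{A}_t$ is fully faithful. It is locally essentially surjective, because by Corollary \ref{cor:unique} finitely many local families can be glued successively along $\{p\} \times [0, 1]$. So it is an equivalence for every $t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AZ} M. Aldi and E. Zaslow, \emph{Coisotropic branes, noncommutativity, and the mirror correspondence}, J. High Energy Phys. (2005), no. 6, 019.
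\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of differentiable maps}, vol. I, Birkh\"auser, 1985.
\bibitem{BG} F. Bischoff and M. Gualtieri, \emph{Brane quantization of toric Poisson varieties}, arXiv:2108.01658.
\bibitem{BHW} J. Block, J. Holstein and Z. Wei, \emph{Explicit homotopy limits of dg-categories and twisted complexes}, Homology Homotopy Appl. \textbf{19} (2017).
\bibitem{CLLSY} K. Chan, N. C. Leung, Q. Li, Y.-H. Suen and Y. Yau, \emph{Brane quantization and SYZ mirror symmetry}, arXiv:2604.26292.
\bibitem{Don} S. K. Donaldson, \emph{Holomorphic discs and the complex Monge-Amp\`ere equation}, J. Symplectic Geom. \textbf{1} (2002).
\bibitem{GaW} D. Gaiotto and E. Witten, \emph{Probing quantization via branes}, arXiv:2107.12251.
\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Geometric quantization and multiplicities of group representations}, Invent. Math. \textbf{67} (1982).
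\bibitem{GW} S. Gukov and E. Witten, \emph{Branes and quantization}, Adv. Theor. Math. Phys. \textbf{13} (2009).
\bibitem{Hor} L. H\"ormander, \emph{Fourier integral operators. I}, Acta Math. \textbf{127} (1971).
\bibitem{KL} A. Kapustin and Y. Li, \emph{Open string BRST cohomology for generalized complex branes}, Adv. Theor. Math. Phys. \textbf{9} (2005).
\bibitem{KO} A. Kapustin and D. Orlov, \emph{Remarks on A-branes, mirror symmetry, and the Fukaya category}, J. Geom. Phys. \textbf{48} (2003).
\bibitem{Kas} M. Kashiwara, \emph{Quantization of contact manifolds}, Publ. Res. Inst. Math. Sci. \textbf{32} (1996).
\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem{Kon} M. Kontsevich, \emph{Homological algebra of mirror symmetry}, Proceedings of the ICM (Z\"urich, 1994), Birkh\"auser, 1995.
\bibitem{LXY} N. C. Leung, Y. Xie and Y. Yau, \emph{Quantization commutes with reduction for coisotropic A-branes}, arXiv preprint, June 2025.
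\bibitem{LYY} N. C. Leung, Y. Yau and Z. Ye, \emph{Deformation quantization of coisotropic A-branes}, arXiv:2611.20760.
\bibitem{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Birkh\"auser, 2007.
\bibitem{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019).
\bibitem{NS} D. Nadler and V. Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.
\bibitem{Nak} H. Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. \textbf{14} (2001).
\bibitem{PS} P. Polesello and P. Schapira, \emph{Stacks of quantization-deformation modules on complex symplectic manifolds}, Int. Math. Res. Not. (2004), no. 49.
\bibitem{Qin} Y. Qin, \emph{Coisotropic branes on symplectic tori and homological mirror symmetry}, Ph.D. thesis, University of California, Berkeley, 2020.
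\bibitem{Sei} P. Seidel, \emph{Fukaya categories and Picard-Lefschetz theory}, European Mathematical Society, 2008.
\bibitem{She} V. Shende, \emph{Microlocal category for Weinstein manifolds via the h-principle}, Publ. Res. Inst. Math. Sci. \textbf{57} (2021).
\bibitem{Sjo} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).
\bibitem{SY} Y.-H. Suen and Y. Yau, \emph{Representations of quantum cluster algebras via branes and mirror symmetry}, arXiv:2612.09443.
\bibitem{Tam} D. Tamarkin, \emph{Microlocal category}, arXiv:1511.08961.
\bibitem{Tsy} B. Tsygan, \emph{A microlocal category associated to a symplectic manifold}, Algebraic and analytic microlocal analysis, Springer, 2018.
\bibitem{Wit} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982).
\end{thebibliography}

\end{document}
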